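# Wasserstein spaces over geodesic spaces are isometrically rigid for $1<p<\infty$, $p\ne2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X,Y$ be complete separable geodesic metric spaces and let $1<p<\infty$, $p\neq2$. We prove that every isometry $\mathcal W_p(X)\to\mathcal W_p(Y)$ is induced by an isometry $X\to Y$. No smoothness, curvature, non-branching or local compactness assumption is needed. For complete Riemannian manifolds we prove the same for $p=1$.

## 1. Introduction

Let $\mathcal W_p(X)$ be the space of Borel probability measures with finite $p$-th moment on a complete separable metric space $X$, with the Wasserstein distance $W_p$. Isometries are always surjective. The space $\mathcal W_p(X)$ is *rigid* if each of its isometries is the push-forward $\psi_\#$ by an isometry $\psi$ of $X$. Kloeckner [11] showed that $\mathcal W_2(\mathbb R^n)$ is not rigid, and asked whether other spaces behave in this way.

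**Known results.** For $p=2$, after work in negative [6] and positive [14] curvature, Lenze [12] proved that $\mathcal W_2$ of a complete connected Riemannian manifold is rigid exactly when the manifold has no Euclidean factor.

For $p\ne2$, rigidity over geodesic spaces was known for special families. These include:

- the line and Hilbert spaces [9];
- round spheres and the standard flat tori [10];
- compact rank one symmetric spaces, for $p>1$ [14];
- rays, and certain half-cylinders and suspensions for $p>1$ [7];
- the plane with the maximum norm [1], and $\mathbb R^n$ with a sufficiently smooth norm [2].

The case of general normed spaces is posed as an open problem in [1, §4]. To our knowledge, the case of general Riemannian manifolds was open for every $p\ne2$. Outside the geodesic setting, rigidity holds for generic compact spaces [3], and for compact subsets of $\mathbb R$ when $p>1$ is not even [15].

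The related *recovery question* asks whether $\mathcal W_p(X)$ determines $X$. Positive answers were known for generic compact spaces [3] and, when $p=2$, for locally compact geodesically complete spaces [6] and Riemannian manifolds [12].

**New results.**

**Theorem 1.** *Let $X,Y$ be complete separable geodesic spaces and let $1<p<\infty$, $p\ne2$. Every isometry $\Phi:\mathcal W_p(X)\to\mathcal W_p(Y)$ equals $\psi_\#$ for an isometry $\psi:X\to Y$.*

For these exponents, this settles both rigidity and recovery within the class of geodesic spaces. It covers all separable Banach spaces, complete Riemannian and reversible Finsler manifolds, Carnot groups with Carnot–Carathéodory metrics, separable Hadamard spaces, and finite-dimensional Alexandrov and RCD spaces.

The statement fails for $p=2$ by [11]. It fails for $p=1$, because $\mathcal W_1([0,1])$ has an isometry sending $\delta_t$ to $t\delta_0+(1-t)\delta_1$ [9]. The same map shows that it fails, for every $p>1$, on the non-geodesic space $([0,1],|s-t|^{1/p})$.

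**Theorem 2.** *The conclusion of Theorem 1 also holds for $p=1$ if $X,Y$ are complete connected Riemannian manifolds without boundary.*

Together with [12], this completes the Riemannian classification. For such a manifold $X$ and $1\le p<\infty$, the space $\mathcal W_p(X)$ is non-rigid if and only if $p=2$ and $X$ has a Euclidean factor. We do not classify general geodesic spaces for $p=1,2$.

Both proofs start from a result with no geometric hypothesis.

**Theorem 3.** *Let $X,Y$ be complete separable metric spaces, $1\le p<\infty$, and $\Phi:\mathcal W_p(X)\to\mathcal W_p(Y)$ an isometry. If $x\in X$ and $a\in\operatorname{supp}\Phi(\delta_x)$, then $\Phi^{-1}(\delta_a)$ is a Dirac mass.*

**Method.** We build on the idea of Gehér, Hrušková, Titkos and Virosztek [8]. When distances to Dirac masses do not determine a measure, one can still use the isometry-invariant mean error functions $(1-t)W_p^p(\mu,\cdot)+tW_p^p(\nu,\cdot)$. In [8] their minimizers replace geodesics. Here they dominate mixtures, which gives Theorem 3, and their minimum values and near-minimizers identify two-point measures (Section 5). We also extend two other tools used in [8]: orthogonality of supports, which goes back to [11], and varying the weights of a two-point measure, which goes back to [9].

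## 2. Preliminaries

Write
$$c(x,y)=c_x(y)=d(x,y)^p,\qquad D=W_p^p,\qquad U_\mu(x)=D(\delta_x,\mu)=\int c_x\,d\mu,$$
$$h_{ab}=c_b-c_a,\qquad [a,b]=\tfrac12(\delta_a+\delta_b).$$
Direct expansion gives
$$h_{ab}(u)-h_{ab}(v)=h_{uv}(a)-h_{uv}(b),\qquad h_{ab}(a)-h_{ab}(b)=2c(a,b).\tag{2.1}$$

We use the following standard facts [16, Chapters 4–6]. Optimal plans exist and have cyclically monotone supports. A plan bounded by a multiple of an optimal plan is optimal. The function $D$ is jointly convex. Finitely supported measures are dense, and $W_p$-convergence implies weak convergence.

Geodesics are minimizing and have constant speed. If $p>1$ and $X$ is geodesic, then for every geodesic $(\nu_u)_{0\le u\le1}$ in $\mathcal W_p(X)$ there is a random geodesic $\omega:[0,1]\to X$ such that $\omega(u)$ has law $\nu_u$. Its length $\ell$ satisfies $\mathbb E\ell^p=D(\nu_0,\nu_1)$ [13].

A plan from $(1-t)\delta_a+t\delta_b$ to $\rho$ is a choice of the submeasure of $\rho$, of mass $t$, that is matched with $b$. Hence
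$$D\big((1-t)\delta_a+t\delta_b,\rho\big)=U_\rho(a)+\int_0^tQ(r)\,dr,\tag{2.2}$$
where $Q$ is the quantile function of $h_{ab}$ under $\rho$.

Put $I(\mu,\nu)=\iint c\,d\mu\,d\nu$, and write $\mu\perp\nu$ if $D(\mu,\nu)=I(\mu,\nu)$. Then
$$\mu\perp\nu\iff h_{ab}\text{ is constant on }\operatorname{supp}\nu\text{ for all }a,b\in\operatorname{supp}\mu.\tag{2.3}$$
The forward implication is cyclical monotonicity of $\operatorname{supp}\mu\times\operatorname{supp}\nu$. Conversely, the condition says that $c(x,y)=f(x)+g(y)$ on this product for some $f,g$, so all plans have the same cost.

## 3. Two affine structures

In this section $X,Y,p,\Phi$ are as in Theorem 3. Identify the two Wasserstein spaces through $\Phi$ and call the result $\mathcal W$. Each $\rho\in\mathcal W$ is described both by a measure $\rho^X$ on $X$ and by a measure $\rho^Y$ on $Y$. Regard $X$ and $Y$ as closed subsets of $\mathcal W$ through their Dirac masses, and put
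$$Z=X\cap Y.$$
Theorem 3 says that $\operatorname{supp}x^Y\subset Z$ for every $x\in X$.

There are two ways to form convex combinations in $\mathcal W$. Accordingly we speak of $X$-mixtures, $X$-convex functions and $X$-affine functions, and likewise for $Y$. The function $D$ is jointly convex in both senses. For $x\in X$ and $\rho,\tau\in\mathcal W$,
$$D(x,\rho)=\int D(x,x')\,d\rho^X(x'),\qquad D(\tau,\rho)\le\int D(\tau,x')\,d\rho^X(x').\tag{3.1}$$
The inequality is an equality exactly when $\tau^X\perp\rho^X$. All statements remain true with $X$ and $Y$ exchanged.

**Lemma 3.1.** *Let $x\in X$, and let $f:Y\to[-1,1]$ be Borel with $\int f\,dx^Y=0$. Define $x_s\in\mathcal W$ by $x_s^Y=(1+sf)x^Y$ for $|s|\le1$. Let $q^-(\rho)\le q^+(\rho)$ be the one-sided derivatives at $0$ of the convex function $s\mapsto D(x_s,\rho)$. Then $q^+$ is upper semicontinuous, $q^-$ is lower semicontinuous, and both are $X$-affine. Moreover,*
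$$(q^+-q^-)(\rho)\le\int(q^+-q^-)\,d\rho^X.\tag{3.2}$$

*Proof.* Since $D(x,\cdot)$ is $X$-affine, the quotients $(D(x_s,\cdot)-D(x,\cdot))/s$, $s>0$, are continuous and $X$-convex. They decrease to $q^+$ as $s\downarrow0$. So $q^+$ is upper semicontinuous and $X$-convex. Similarly, $q^-$ is lower semicontinuous and $X$-concave. Applying (3.1) to the quotients and using monotone convergence gives (3.2).

We claim that every $\rho$ is a limit of points $\rho'$ with $q^-(\rho')\ge q^+(\rho)$. Let $\pi$ be an optimal plan from $x^Y$ to $\rho^Y$. Let $\rho_t^Y$ be the second marginal of the optimal plan $(1+tf(y))\,d\pi(y,y')$. Then $t\mapsto\rho_t$ is $Y$-affine, so $\rho_t\to\rho$ as $t\to0$. The function $F(s,t)=D(x_s,\rho_t)$ is convex, and it is affine on the diagonal. Therefore
$$F(0,-\varepsilon)+F(\varepsilon,\varepsilon)\ge2F(\varepsilon/2,0)\ge2F(0,0)+\varepsilon q^+(\rho)=F(\varepsilon,\varepsilon)+F(-\varepsilon,-\varepsilon)+\varepsilon q^+(\rho).$$
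It follows that
$$q^-(\rho_{-\varepsilon})\ge\frac{F(0,-\varepsilon)-F(-\varepsilon,-\varepsilon)}{\varepsilon}\ge q^+(\rho),$$
which proves the claim.

Given $\rho,\tau$, choose approximations $\rho'_n,\tau'_n$ as in the claim. For $X$-mixtures,
$$q^+((1-t)\rho+t\tau)\ge\limsup_n q^-((1-t)\rho'_n+t\tau'_n)\ge(1-t)q^+(\rho)+tq^+(\tau).$$
Thus $q^+$ is $X$-affine. Replacing $f$ by $-f$ gives the same for $q^-$. ∎

**Proof of Theorem 3.** Let $x\in X$ and $a\in\operatorname{supp}x^Y$. For $y,y'\in Y$, let $\nu$ be their $X$-mixture with equal weights. The mean error function $\frac12(D(\cdot,y)+D(\cdot,y'))$ dominates $D(\cdot,\nu)$ and agrees with it at $x$. Hence
$$D(x,\nu)=\int\tfrac12\big(D(w,y)+D(w,y')\big)\,dx^Y(w)\ge\int D(w,\nu)\,dx^Y(w)\ge D(x,\nu).$$
The two continuous integrands therefore agree on $\operatorname{supp}x^Y$. In particular, $2D(a,\nu)=D(a,y)+D(a,y')$.

Apply Lemma 3.1 to $a\in Y$ with the roles of $X$ and $Y$ exchanged. Thus $a_s^X=(1+sf)a^X$, and $q^\pm$ are $Y$-affine. Joint $X$-convexity gives
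$$D(a_s,y)+D(a_{-s},y')\ge2D(a,\nu)=D(a,y)+D(a,y').$$
So $q^+(y)\ge q^-(y')$ for all $y,y'\in Y$. By $Y$-affinity, density and semicontinuity, $q^+(\rho)\ge q^-(\rho')$ for all $\rho,\rho'\in\mathcal W$.

For $u\in X$ we have $q^+(u)=q^-(u)=\int c_uf\,da^X$. This number is therefore independent of $u$. Since $f$ is an arbitrary function of mean zero bounded by $1$, every $h_{uv}$ with $u,v\in X$ is constant on $\operatorname{supp}a^X$. Taking $u,v$ in this support, (2.1) gives $u=v$. ∎

## 4. Dirac masses are preserved

Assume now the hypotheses of Theorem 1, and keep the notation of Section 3. We prove that $X=Y=Z$.

**Lemma 4.1.** *For distinct $w_0,w_1,w_2\in Y$, the functions $1,h_{w_0w_1},h_{w_0w_2}$ are linearly independent on $Y$.*

*Proof.* No $h_{w_iw_j}$ with $i\ne j$ is constant. After relabelling, a dependence would therefore read
$$c_{w_1}+\kappa=(1-t)c_{w_0}+tc_{w_2},\qquad 0<t<1.$$
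Then $w_1$ minimizes the right side. As $Y$ is geodesic, this forces $d(w_0,w_1)+d(w_1,w_2)=d(w_0,w_2)$. Put $C=c(w_0,w_2)$. Evaluating the identity at the three points and solving gives
$$\kappa=t(1-t)C,\qquad c(w_0,w_1)=t^2C,\qquad c(w_1,w_2)=(1-t)^2C.$$
Hence $t^{2/p}+(1-t)^{2/p}=1$, which forces $p=2$. ∎

For $u,v\in Z$, regard $h=h_{uv}=D(v,\cdot)-D(u,\cdot)$ as a function on $\mathcal W$. By (3.1),
$$h(\rho)=\int h\,d\rho^X=\int h\,d\rho^Y.$$
By Theorem 3, $y^X$ is supported in $Z$ for every $y\in Y$. So any linear relation on $Z$ between such functions and constants extends to $Y$.

Call $u,v\in Z$ *linked* if $h_{uv}$ is constant on $\operatorname{supp}\nu^Y$ whenever $\operatorname{supp}\nu^X\subset Z$. This is an equivalence relation. For such $\nu$ and any $x\in X$, Theorem 3 and (3.1) give
$$D(x,\nu)=\iint D(w,z)\,dx^Y(w)\,d\nu^X(z)=\int D(w,\nu)\,dx^Y(w).$$
Thus $x^Y\perp\nu^Y$. By (2.3), *any two points of $\operatorname{supp}x^Y$ are linked.*

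For each finitely supported probability measure $\sigma$ on $Z$, take $\nu$ with $\nu^X=\sigma$ and choose $y_\sigma\in\operatorname{supp}\nu^Y$. Then
$$h_{uv}(y_\sigma)=\int h_{uv}\,d\sigma\qquad\text{for all linked }u,v.\tag{4.1}$$

**Lemma 4.2.** *Let $u\ne v$ be linked and let $\operatorname{supp}\rho^Y=\{u,v\}$. Then $\operatorname{supp}\rho^X\not\subset Z$. For each $x\in\operatorname{supp}\rho^X\setminus Z$, the support of $x^Y$ consists of two points. They can be labelled $w,w'$ so that $h_{ww'}=\lambda h_{uv}+\kappa$ on $Y$ with $\lambda>0$.*

*Proof.* The first claim holds because $h_{uv}(u)\ne h_{uv}(v)$.

Let $\sigma,\sigma'$ be finitely supported probability measures on $Z$ with $\int h_{uv}\,d\sigma=\int h_{uv}\,d\sigma'$. Put $y=y_\sigma$ and $y'=y_{\sigma'}$. Define $\tau$ by $\tau^Y=[y,y']$, and set
$$M=\tfrac12\big(D(\cdot,y)+D(\cdot,y')\big),\qquad\theta=\tfrac12\big(y^X+(y')^X\big).$$
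The measure $\theta$ is supported in $Z$, and $M(x)=\int D(x,z)\,d\theta(z)$ for $x\in X$. Therefore
$$D(\rho,\tau)\le\int D(x,\tau)\,d\rho^X(x)\le\int M\,d\rho^X=\int D(\rho,z)\,d\theta(z)=\int M\,d\rho^Y=D(\rho,\tau).$$
The last equality holds because $\rho^Y\perp\tau^Y$, by (4.1) and (2.3).

Hence every $x\in\operatorname{supp}\rho^X$ satisfies $D(x,\tau)=M(x)$, that is, $x^Y\perp\tau^Y$. For $w,w'\in\operatorname{supp}x^Y$, (2.3) and (4.1) now give $\int h_{ww'}\,d\sigma=\int h_{ww'}\,d\sigma'$.

So every finitely supported signed measure on $Z$ that annihilates $1$ and $h_{uv}$ also annihilates $h_{ww'}$. It follows that $h_{ww'}=\lambda h_{uv}+\kappa$ on $Z$, and hence on $Y$. If $w\ne w'$ then $\lambda\ne0$, and we can order $w,w'$ so that $\lambda>0$. Lemma 4.1 excludes three points in $\operatorname{supp}x^Y$, and $x\notin Z$ excludes a single point. ∎

**Proposition 4.3.** *We have $X=Y=Z$.*

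*Proof.* By symmetry it suffices to rule out a point $x\in X\setminus Z$.

*Step 1: three linked points.* Choose $a\in\operatorname{supp}x^Y$ and a geodesic of $X$ from $a$ to $x$, with midpoint $x'$. This is a geodesic of $\mathcal W$. Represent it by a random geodesic $\omega$ in $Y$. Since $d(a,\omega(1/2))=\frac12d(a,\omega(1))$, we have $a\in\operatorname{supp}(x')^Y$.

Choose a realization with
$$b=\omega(1)\in\operatorname{supp}x^Y\setminus\{a\},\qquad o=\omega(1/2)\in\operatorname{supp}(x')^Y.$$
Then $a,o,b$ are linked. Put
$$h_1=h_{ao},\qquad h_2=h_{ob},\qquad h_3=h_{ab}=h_1+h_2.$$
Since $o$ is a midpoint of $a,b$ and $p>1$, we have $h_i(a)>h_i(o)>h_i(b)$ for each $i$.

*Step 2: affine quantiles.* For $m\in(0,1)$, let $Q_i^-(\rho)\le Q_i^+(\rho)$ be the one-sided limits at $m$ of the quantile function of $h_i$ under $\rho^Y$. Let $L_i(\rho)$ be the integral of that function over $(0,m)$, and put $G_i=Q_i^+-Q_i^-$. Say that $h_i$ is *$m$-regular* if $Q_i^\pm$ and $L_i$ are $X$-affine and $G_i(\rho)\le\int G_i\,d\rho^X$ for all $\rho$.

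Formula (2.2) and Lemma 3.1 give the following criterion.

> $(*)$ If some point of $X$ has $Y$-description $(1-m)\delta_w+m\delta_{w'}$, where $h_{ww'}=\lambda h_i+\kappa$ with $\lambda>0$, then $h_i$ is $m$-regular.

By Lemma 4.2, $h_3$ is $m$-regular for some $m$, which we now fix. We show that $h_1$ and $h_2$ are $m$-regular too.

Write $h_i=h_{uv}$ and let $\rho^Y=(1-m)\delta_u+m\delta_v$. Then $G_3(\rho)>0$, so $G_3(x'')>0$ for some $x''\in\operatorname{supp}\rho^X$. In particular $x''\notin Z$. Label the two atoms of $(x'')^Y$ as $w,w'$ according to Lemma 4.2. By (2.1),
$$h_3(w)-h_3(w')=\lambda\big(h_i(a)-h_i(b)\big)>0.$$
Since $G_3(x'')>0$, the atom $w'$ must have mass $m$. Thus $(*)$ applies.

*Step 3: a contradiction.* The functions
$$N_i=(mQ_i^--L_i)+\big(h_i-L_i-(1-m)Q_i^+\big)$$
are $X$-affine on $\mathcal W$, and both brackets are nonnegative. We have $N_i(\rho)=0$ exactly when the law of $h_i$ under $\rho^Y$ is $m\delta_{Q_i^-(\rho)}+(1-m)\delta_{Q_i^+(\rho)}$.

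By Lemma 4.1, the functions $1,h_1,h_3$ are independent on $Y$, hence on $Z$. So (4.1) provides $y,y'\in Y$ with $h_3(y)=h_3(y')$ and $h_1(y)>h_1(y')$. Define
$$\rho_0^Y=(1-m)\delta_a+m\delta_b,\qquad\rho_1^Y=(1-m)\delta_y+m\delta_{y'}.$$
Both satisfy $N_1=N_3=0$. The function $G_1+G_2-G_3$ is zero at $\rho_0$ and positive at $\rho_1$. So at the $X$-mixture $\rho_\varepsilon=(1-\varepsilon)\rho_0+\varepsilon\rho_1$, $0<\varepsilon<1$, we have
$$N_1=N_3=0,\qquad G_2>G_3-G_1.\tag{4.2}$$

Under $\rho_\varepsilon^Y$, the pair $(h_1,h_3)$ takes only the four values $(Q_1^\pm,Q_3^\pm)$. As $\varepsilon\to0$, these converge to four distinct points, by affinity. Also $\rho_\varepsilon^Y\to\rho_0^Y$ weakly. Hence the masses of $(Q_1^-,Q_3^-)$ and $(Q_1^+,Q_3^+)$ tend to $m$ and $1-m$.

Thus $h_2=h_3-h_1$ takes the values $r^\pm=Q_3^\pm-Q_1^\pm$ with total probability tending to $1$. Moreover $r^+-r^-\to G_2(\rho_0)>0$. For small $\varepsilon$ we get $\rho_\varepsilon^Y(h_2<r^-)<m$ and $\rho_\varepsilon^Y(h_2>r^+)<1-m$. So $r^-\le Q_2^-\le Q_2^+\le r^+$, and $G_2\le G_3-G_1$. This contradicts (4.2). ∎

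## 5. Isometries that fix the Dirac masses

By Proposition 4.3, $\Phi(\delta_x)=\delta_{\psi(x)}$ for an isometry $\psi:X\to Y$. We now drop the identification of Section 3 and compose $\Phi$ with $(\psi^{-1})_\#$. It remains to show that *an isometry $\Phi$ of $\mathcal W_p(X)$ that fixes every Dirac mass is the identity.*

Such a $\Phi$ satisfies $U_{\Phi\mu}=U_\mu$. Therefore
$$I(\Phi\mu,\Phi\nu)=\int U_\mu\,d\Phi\nu=\int U_{\Phi\nu}\,d\mu=I(\mu,\nu),$$
and $\Phi^{\pm1}$ preserve $\perp$. Write $\mu\preceq\nu$ if every measure orthogonal to $\nu$ is orthogonal to $\mu$. This relation is also preserved, and it holds whenever $\operatorname{supp}\mu\subset\operatorname{supp}\nu$.

Call a pair $(a,b)$ *fixed* if $\Phi$ fixes every measure supported in $\{a,b\}$. The next lemma holds for all $p\ge1$.

**Lemma 5.1.**

1. *If $(a,b)$ is fixed, then $h_{ab}$ has the same law under $\rho$ and $\Phi\rho$, for every $\rho$.*
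2. *Suppose that for every $y\in X$ and finite $F\subset X$ there is a fixed pair $(y,b)$ with $h_{yb}(x)\ne h_{yb}(y)$ for all $x\in F\setminus\{y\}$. Then $\Phi=\mathrm{id}$.*
3. *If $\Phi[a,b]$ has mass at least $1/2$ at $a$, then $\Phi[a,b]=[a,b]$.*

*Proof.* Part 1 follows from (2.2).

For part 2, let $\rho$ have finite support $F$, let $y\in\operatorname{supp}\Phi\rho$, and choose $b$ as in the hypothesis. By part 1, $h_{yb}(y)\in h_{yb}(F)$, so $y\in F$. Part 1 also gives $\Phi\rho(\{y\})\le\rho(\{y\})$. Hence $\Phi\rho=\rho$, and density concludes the argument.

For part 3, write $\Phi[a,b]=\frac12(\delta_a+\tau)$. Then $U_\tau=c_b$, so $U_\tau(b)=0$ and $\tau=\delta_b$. ∎

### 5.1. Reduction to a line

For $a\ne b$, write $z\sim_{ab}z'$ if $h_{zz'}$ is constant on every level set of $h_{ab}$. This is an equivalence relation with closed classes, and $a\sim_{ab}b$. Testing (2.3) against two-point measures in a level set shows that
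$$\mu\preceq[a,b]\ \Longrightarrow\ \operatorname{supp}\mu\text{ lies in one class of }\sim_{ab}.\tag{5.1}$$

**Lemma 5.2.** *Each class $K$ of $\sim_{ab}$ lies in a subset of $X$ isometric to a closed interval of $\mathbb R$, possibly unbounded.*

*Proof.* By (2.1), $h=h_{ab}$ is injective on $K$. Let $z_0,z_1,z_2\in K$ with $h(z_0)<h(z_1)<h(z_2)$. A geodesic from $z_0$ to $z_2$ contains a point $w$ with $h(w)=h(z_1)$. For $i=0,2$, the equality $h_{z_1z_i}(w)=h_{z_1z_i}(z_1)$ reads
$$c(z_i,w)=c(z_i,z_1)+c(z_1,w).$$
So $d(z_i,z_1)\le d(z_i,w)$, and consequently $d(z_0,z_1)+d(z_1,z_2)=d(z_0,z_2)$.

Signed distance from a point of $K$ therefore identifies $K$ with a closed subset of $\mathbb R$. Fill each bounded gap by a geodesic. This gives a $1$-Lipschitz map from the convex hull into $X$. It is isometric, because any two points of the hull lie between two points of $K$. ∎

**Lemma 5.3.** *Let $\operatorname{supp}\mu\subset\{a,b\}$, $a\neq b$. If $\nu=\Phi\mu$ is supported in one class of $\sim_{ab}$, then $\nu=\mu$. In particular, if $\Phi[a,b]=[a,b]$, then $(a,b)$ is fixed.*

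*Proof.* Take $z\in\operatorname{supp}\nu$. Both $U_\nu-c_z$ and $U_\mu-c_a$ are constant on the level sets of $h_{ab}$. Since $U_\nu=U_\mu$, we get $z\sim_{ab}a$. By Lemma 5.2 we may regard $\mu,\nu$ as measures on a nondegenerate interval $J$. With $\sigma=\mu-\nu$,
$$\int|r-s|^p\,d\sigma(s)=0\qquad(r\in J).$$

If $p$ is an even integer, then $p\ge4$, and the moments of $\mu,\nu$ agree up to order four. Hence $\int(s-a)^2(s-b)^2\,d\nu=0$, and the first moment gives $\nu=\mu$.

Otherwise write $p=q+2k$ with $0<q<2$ and $k$ a nonnegative integer. Differentiating $2k$ times gives the same identity with exponent $q$. Recall that $|t|^q=\kappa_q\int(1-\cos t\theta)|\theta|^{-1-q}\,d\theta$ with $\kappa_q>0$. Thus
$$0=\iint|r-s|^q\,d\sigma\,d\sigma=-\kappa_q\int|\hat\sigma(\theta)|^2|\theta|^{-1-q}\,d\theta,$$
and $\sigma=0$.

Finally, if $\Phi[a,b]=[a,b]$, then $\Phi\mu\preceq[a,b]$, so (5.1) applies. ∎

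The next lemma is the equality case of a Clarkson-type inequality.

**Lemma 5.4.** *Let $\tau$ be a non-Dirac measure supported in one class of $\sim_{ab}$. If $I(\tau,\tau)=2^{p-1}\inf_XU_\tau$, then $\tau=[w,w']$ for some $w\ne w'$.*

*Proof.* Regard $\tau$ as the law of a real random variable $\xi$, using Lemma 5.2. The coordinate on the interval extends to a $1$-Lipschitz function on $X$, and the minimizer of $r\mapsto\mathbb E|\xi-r|^p$ lies in the interval. Hence $\inf_XU_\tau=\min_r\mathbb E|\xi-r|^p$. Translate so that the minimizer is $0$. Then $\mathbb E\varphi(\xi)=0$, where $\varphi(s)=\operatorname{sgn}(s)|s|^{p-1}$.

Consider
$$\Gamma(s,t)=(s-t)(\varphi(s)-\varphi(t))-2^{2-p}|s-t|^p.$$
Compare the integral of $|u|^{p-2}$ between $t$ and $s$ with its integral over the centred interval of the same length. This shows that $\Gamma$ vanishes if $s=\pm t$, and otherwise has the strict sign of $p-2$. For an independent copy $\xi'$,
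$$\mathbb E\,\Gamma(\xi,\xi')=2\,\mathbb E|\xi|^p-2^{2-p}I(\tau,\tau)=0.$$
So $|\xi|$ is almost surely constant. Since $\mathbb E\varphi(\xi)=0$, the two signs are equally likely. ∎

### 5.2. One pair cannot be mapped to another

The split into $p<2$ and $p>2$ below is modelled on Behrends' theorem that $L^p$-projections of a Banach space commute for $p\ne2$ [4, 5]. We do not use that theorem.

**Proposition 5.5.** *If $\Phi[a,b]=[z,z']$, then $[a,b]=[z,z']$.*

*Proof.* Suppose not. Since $U_{\Phi\mu}=U_\mu$,
$$c_a+c_b=c_z+c_{z'}.\tag{5.2}$$
Dirac masses are fixed, so (5.2) implies that the four points are distinct. Evaluating (5.2) at them gives
$$c(a,z)=c(b,z')=:A,\qquad c(a,z')=c(b,z)=:B,\qquad c(a,b)=c(z,z')=A+B=:C.$$
Put $k_1=h_{az}=h_{z'b}$ and $k_2=h_{az'}=h_{zb}$.

**Claim.** *$\Phi$ preserves the law of $k_1$ and the law of $k_2$.*

By Lemmas 5.1(1) and 5.3, and the symmetry between $z$ and $z'$, it suffices to show that $\Phi$ fixes $[a,z]$ when $p<2$, and fixes $[z,b]$ when $p>2$.

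Choose geodesics $\gamma,\gamma':[0,1]\to X$ from $a$ to $z,z'$. Consider the shifted mean error function
$$M(\nu)=D(\delta_a,\nu)+D([a,b],\nu)-2^{-p}C.$$
An optimal plan from $[a,b]$ splits $\nu$ into parts $\nu^a,\nu^b$ of mass $1/2$, and
$$M(\nu)=\int2c_a\,d\nu^a+\int(c_a+c_b-2^{1-p}C)\,d\nu^b.\tag{5.3}$$
Both integrands are nonnegative. If $M(\nu)=0$, then $\nu^a=\frac12\delta_a$ and $\nu^b$ is concentrated on midpoints of $a,b$.

*Case $p<2$.* Let $\rho_u=[\gamma(u),\gamma'(1-u)]$. We have $D(\rho_u,\rho_v)\le|u-v|^pC/2$ and $D(\rho_0,\rho_1)=C/2$, so this is a geodesic. Represent $\nu_u=\Phi^{-1}\rho_u$ by a random geodesic $\omega$ of length $\ell$. Then
$$M(\nu_u)=D(\delta_a,\rho_u)+D([z,z'],\rho_u)-2^{-p}C\le\tfrac C2\big(u^p+(1-u)^p\big)-2^{-p}C=O\big(|u-\tfrac12|^2\big).$$
In particular $M(\nu_{1/2})=0$. So the event $S=\{\omega(1/2)=a\}$ has probability at least $1/2$.

Let $e=\min(2c_a,\ c_a+c_b-2^{1-p}C)$. This function is nonnegative and equals $2c_a$ near $a$. By (5.3), $\mathbb E\,e(\omega(u))\le M(\nu_u)$. Fatou's lemma gives
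$$2\,\mathbb E[\ell^p1_S]\le\liminf_{u\to1/2}|u-\tfrac12|^{-p}M(\nu_u)=0.$$
So $\omega$ is almost surely constant on $S$. Hence $\nu_1=\Phi^{-1}[a,z]$ has mass at least $1/2$ at $a$. By Lemma 5.1(3), applied to $\Phi^{-1}$, the measure $[a,z]$ is fixed.

*Case $p>2$.* The curve $\rho_u=[\gamma(u),b]$ is a geodesic with $D(\rho_0,\rho_1)=A/2$. Represent $\Phi\rho_u$ by a random geodesic $\omega$ of length $\ell$. Then $\mathbb E\ell^p=A/2$, and $\omega(0)$ has law $[z,z']$.

Let $\eta=[\gamma(1/2),\gamma'(1/2)]$. Both $D(\delta_a,\eta)$ and $D([z,z'],\eta)$ are at most $2^{-p}C/2$, so $M(\Phi^{-1}\eta)=0$. The description of the zeros of $M$ gives
$$D(\Phi\rho_u,\eta)=D(\rho_u,\Phi^{-1}\eta)\le\tfrac12(u^pA+2^{-p}C).$$
Also $D(\Phi\rho_u,\delta_a)=\frac12(u^pA+C)$ and $D(\eta,\delta_a)=2^{-p}C/2$.

For $r>0$ and $R\ge0$ put
$$g_r(R)=2^{p-1}\big(|R-r/2|^p+(r/2)^p\big)-R^p.$$
This is nonnegative, vanishes only at $R=r$, and has $g_r''(r)>0$. Let $\alpha=A^{1/p}$, $\beta=B^{1/p}$ and $g=\min(g_\alpha,g_\beta)$. The atoms of $\eta$ are at distances $\alpha/2$ and $\beta/2$ from $a$. The reverse triangle inequality, integrated against an optimal plan, therefore gives
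$$\mathbb E\,g\big(d(a,\omega(u))\big)\le2^{p-1}\big(D(\Phi\rho_u,\eta)+D(\eta,\delta_a)\big)-D(\Phi\rho_u,\delta_a)\le 2^{p-2}Au^p=o(u^2).$$
Choose $u_n\downarrow0$ such that $g(d(a,\omega(u_n)))/u_n^2\to0$ almost surely. The function $g$ grows quadratically near $d(a,\omega(0))\in\{\alpha,\beta\}$. Hence, almost surely,
$$c_a(\omega(u_n))-c_a(\omega(0))=o(u_n).\tag{5.4}$$

Set $\xi_n=\big(c_z(\omega(u_n))-c_z(\omega(0))\big)/u_n$. Since $U_{\Phi\rho_u}(z)=\frac12((1-u)^pA+B)$, we have $\mathbb E\xi_n\to-pA/2$.

Let $S=\{\omega(0)=z'\}$. Off $S$ we have $\xi_n\ge0$. On $S$ we have the integrable lower bound $\xi_n\ge-p\,d(z,z')^{p-1}\ell$. Moreover, on $S$, the identity $c_z=c_a+c_b-c_{z'}$, estimate (5.4), and $d(b,z')=\alpha$ give
$$\liminf_n\xi_n\ge-p\alpha^{p-1}\ell.$$
Fatou's lemma yields $\mathbb E[\ell1_S]\ge\alpha/2$. Since $S$ has probability $1/2$, Jensen's inequality gives
$$\mathbb E[\ell^p1_S]\ge A/2=\mathbb E\ell^p.$$
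So almost every path starting at $z$ is constant. Hence $\Phi[z,b]$ has mass at least $1/2$ at $z$, and Lemma 5.1(3) applies. The Claim is proved.

*Conclusion.* Let $\rho=\frac34\delta_a+\frac14\delta_b$ and $\nu=\Phi\rho$. Then $\nu\preceq[z,z']$, so $\operatorname{supp}\nu$ lies in one class of $\sim_{zz'}$.

At $a,b,z,z'$ the map $(k_1,k_2)$ takes the values
$$(A,B),\quad(-A,-B),\quad(-A,B),\quad(A,-B).$$
By the Claim, these are also its only possible values on $\operatorname{supp}\nu$. So there is a map $T:\operatorname{supp}\nu\to\{a,b,z,z'\}$ preserving $k_1$ and $k_2$. It also preserves $h_{zz'}=k_2-k_1$.

Let $y,y'\in\operatorname{supp}\nu$, $v=Ty$ and $v'=Ty'$. The function $h_{yy'}$ is constant on level sets of $h_{zz'}$, and $h_{vv'}$ is a linear combination of $k_1,k_2$. By (2.1),
$$2c(y,y')=h_{yy'}(v)-h_{yy'}(v')=h_{vv'}(y)-h_{vv'}(y')=2c(v,v').$$
Thus $T$ preserves distances.

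Any three of $a,b,z,z'$ have mutual distances $A^{1/p},B^{1/p},(A+B)^{1/p}$, so they do not embed isometrically in $\mathbb R$. By Lemma 5.2, $T_\#\nu$ has at most two atoms. The laws of $k_1$ and $k_2$ then force $T_\#\nu=\rho$. In particular, $h_{zz'}$ has the same law under $\rho$ and $\nu$. By (2.2),
$$D([z,z'],\rho)=D([z,z'],\nu)=D([a,b],\rho)\le C/4.$$
But a plan from $\rho$ to $[z,z']$ sends some mass $t\in[0,\frac14]$ from $b$ to $z$, and its cost is
$$C/4+(\tfrac12-2t)A+2tB>C/4.$$
This is a contradiction. ∎

### 5.3. Proof of Theorem 1

We first show that every pair $a\ne b$ is fixed. Let $y\ne y'$ lie in the support of $\nu=\Phi[a,b]$, and put $\tau=\Phi^{-1}[y,y']$. Since $[y,y']\preceq\nu$, we have $\tau\preceq[a,b]$. So $\tau$ is supported in one class of $\sim_{ab}$. By invariance of $I$ and $U$,
$$I(\tau,\tau)=\tfrac12c(y,y'),\qquad\inf U_\tau=\inf\tfrac12(c_y+c_{y'})=2^{-p}c(y,y').$$
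Lemma 5.4 gives $\tau=[w,w']$, and Proposition 5.5 then gives $\tau=[y,y']$. Hence $y\sim_{ab}y'$. So $\nu$ is supported in one class, and $(a,b)$ is fixed by Lemma 5.3.

It remains to verify the hypothesis of Lemma 5.1(2). For $x\ne y$, consider the closed set
$$O_x=\{b:h_{yb}(x)=h_{yb}(y)\}=\{b:c(x,b)-c(y,b)=c(x,y)\}.$$
Let $b\in O_x$, so that $R=d(x,b)>r=d(y,b)$. Move $b$ a small distance $\varepsilon>0$ along a geodesic towards $x$, reaching $b'$. Since $p>1$,
$$c(x,b')-c(y,b')\le(R-\varepsilon)^p-(r-\varepsilon)_+^p<R^p-r^p.$$
Thus $b'\notin O_x$, and $O_x$ is nowhere dense. Finitely many such sets cannot cover $X$. Lemma 5.1(2) gives $\Phi=\mathrm{id}$. ∎

## 6. Proof of Theorem 2

Suppose first that both manifolds have dimension at most one. A space and its Wasserstein space have the same diameter, so $X$ and $Y$ are isometric. Rigidity of $\mathcal W_1$ over the line and the circle is proved in [9] and [10].

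By symmetry we may now assume $\dim X\ge2$. Use the notation of Section 3 with $p=1$, so that $D$ is the metric of $\mathcal W$. By Theorem 3, the closed set $Z$ is nonempty.

*Step 1: supports lie on segments.* Let $z\in Z$, and let $v$ be a unit tangent vector of $X$ at $z$. Let $t>0$ be so small that $s\mapsto\exp_z(sv)$ minimizes on $[-t,t]$. The bound on $t$ can be chosen locally uniformly. Put $x=\exp_z(tv)$ and $\bar x=\exp_z(-tv)$. Then
$$D(\bar x,x)=\iint\big(D(\bar w,z)+D(z,w)\big)\,d\bar x^Y(\bar w)\,dx^Y(w)\ge I(\bar x^Y,x^Y)\ge D(\bar x,x).$$
So the triangle inequality is an equality on the product of the supports. Integrating in $\bar w$ gives $D(\bar x,w)=D(\bar x,z)+D(z,w)$ for each $w\in\operatorname{supp}x^Y$. Such $w$ belong to $X$ by Theorem 3, and minimizing curves in $X$ have no corners. Therefore
$$w=\exp_z\big(d(z,w)\,v\big)\qquad\text{for all }w\in\operatorname{supp}x^Y.\tag{6.1}$$

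*Step 2: $Z$ has a non-isolated point.* Otherwise $Z$ is countable. Fix $z$ and a small $t$. A point lying strictly before the cut point in direction $v$, other than $z$, determines $v$. So for all but countably many $v$, (6.1) shows that $x^Y$ is supported on $z$ and one other point $w\in Z$, namely the cut point. Since $D(z,x)=t$, the point $w$ determines $x$. The sphere of radius $t$ about $z$ would then be countable, contradicting $\dim X\ge2$.

*Step 3: $Z=X=Y$.* Let $z$ be non-isolated in $Z$. Take a small ball $V\subset X$ about $z$ and a point $z'\in V\cap Z\setminus\{z\}$. Suppose $x\in V\setminus Z$, and pick $w\in\operatorname{supp}x^Y$. Then $w\ne x$.

By (6.1), $x$ and $w$ lie on a minimizing segment issuing from $z$. The part between them is the unique minimizing segment joining them, since it is either short or a proper subsegment of a minimizing segment. The same holds with $z'$ in place of $z$. Hence the short segments from $z$ and $z'$ to $x$ have the same tangent line at $x$. So $x$ lies on the short geodesic through $z$ and $z'$.

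That geodesic is nowhere dense and $Z$ is closed, so $V\subset Z$. The non-isolated points of $Z$ thus form a nonempty open and closed subset of $X$, and $Z=X$. Now $X\subset Y$, so $\dim Y\ge2$, and the same argument gives $Z=Y$.

*Step 4: rigidity.* We may now assume that $Y=X$ and that $\Phi$ fixes all Dirac masses. Let $a,b$ be joined by a unique minimizing segment $J$, and let $\mu$ be supported in $\{a,b\}$. The identity $U_{\Phi\mu}(a)+U_{\Phi\mu}(b)=d(a,b)$ forces $\operatorname{supp}\Phi\mu\subset J$.

For a measure $\nu$ on $J$ with distribution function $F_\nu$, we have $U_\nu'=2F_\nu-1$ almost everywhere on $J$. Hence $\Phi\mu=\mu$, and $(a,b)$ is fixed.

Finally, for $x\ne y$, the equality $h_{yb}(x)=h_{yb}(y)$ means $d(x,b)=d(x,y)+d(y,b)$. This forces $b$ to lie on the continuation beyond $y$ of a chosen minimizing segment from $x$ to $y$. Given finitely many $x$, we can choose $b$ near $y$ in a direction different from all these continuations. Lemma 5.1(2) gives $\Phi=\mathrm{id}$. ∎
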